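\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[Low Mach number limit and far field rates]{A Short Proof of the Low Mach Number Limit and the Far Field Rates for Potential Flows Past an Obstacle in a Nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Ma, Wang and Xie on steady potential flows with an external force in an infinite three-dimensional nozzle containing an obstacle. One elementary energy estimate and the linear Schauder estimate show that the Helmholtz projection of the nozzle is bounded in H\"older norms. The compressible flow is then the fixed point of a contraction, which also places it within $O(\epsilon^2)$ of the incompressible flow. Uniqueness and the far field rates follow from the same two estimates. No subsonic cut-off, nonlinear variational problem or Moser iteration is needed. The original argument for one of the rates uses two unstated hypotheses. We obtain a better rate under these hypotheses and show that neither can be omitted.
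\\[3mm]{\bf Keywords:} Subsonic potential flows, Nozzles, Low Mach number limit, Helmholtz projection, Far field rates
\end{abstract}
\maketitle

\section{Introduction and main results}

A gas that moves slowly compared with its sound speed should behave like an incompressible fluid. For steady flows this is a statement about the Euler system
\begin{equation}\label{euler}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\phi,\qquad
p=\frac{\tilde p(\rho)-\tilde p(1)}{\epsilon^2},
\end{equation}
as $\epsilon\to0$. The unknowns are the density $\rho$, the velocity $\bu$ and the pressure $p$, and $\phi$ is the potential of a given force. The pressure law $\tilde p\in C^2(0,\infty)$ satisfies
\begin{equation}\label{pressure}
\tilde p'(\rho)>0,\qquad \rho\tilde p''(\rho)+2\tilde p'(\rho)\ge0,
\end{equation}
and the Mach number is $M=\epsilon|\bu|/\sqrt{\tilde p'(\rho)}$. Let $h(\rho)=\int_1^\rho\tilde p'(s)s^{-1}ds$, and let $H$ be its inverse function. Thus $H\in C^2$, $H(0)=1$ and $H'=H/\tilde p'(H)$. As in \cite{MWX}, a solution of \eqref{euler} always means a potential flow with Bernoulli constant zero:
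\begin{equation}\label{bernoulli}
\bu=\nabla\varphi,\qquad \rho=H\big(\epsilon^2B(\bu)\big),\qquad\text{where}\quad B(\bu)=\phi-\tfrac12|\bu|^2 .
\end{equation}

We write $x=(x',x_3)$ and use cylindrical coordinates $(r,\tau,x_3)$. Let $\cC=B_1\times\R$ be the cylinder over the unit disk. The nozzle is $\tilde\Omega=\{r<f_1(\tau,x_3)\}$, where $C^{-1}\le f_1\le C$. We assume that a diffeomorphism $\cR$ maps its closure onto $\overline\cC$, with
\begin{equation}\label{map}
\cR_3(x)=x_3,\qquad \|\cR\|_{C^{2,\alpha}}+\|\cR^{-1}\|_{C^{2,\alpha}}<\infty .
\end{equation}
The obstacle $\Omega'\subset\tilde\Omega$ is $C^{2,\alpha}$ diffeomorphic to a closed ball, and the fluid occupies $\Omega=\tilde\Omega\setminus\Omega'$. Let $\bn$ be the outer unit normal and $\Sigma_t=\Omega\cap\{x_3=t\}$. We impose the slip condition and a mass flux $m_0>0$:
\begin{equation}\label{bc}
\bu\cdot\bn=0\ \text{ on }\partial\Omega,\qquad \int_{\Sigma_t}\rho u_3\,dx'=m_0 .
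\end{equation}
The force satisfies
\begin{equation}\label{force}
\phi\in L^\infty(\Omega),\qquad \sup_t\|\nabla\phi\|_{L^q(\Omega\cap\{|x_3-t|<1\})}<\infty\quad\text{for some }q\in(3,\infty).
\end{equation}
Put $\sigma=1-3/q$. We denote by $C^\beta(D)$ the space of bounded, uniformly $\beta$-H\"older functions on $D$ and by $\|\cdot\|_{\beta;D}$ its norm, omitting $D$ when $D=\Omega$. By Morrey's inequality, $\phi\in C^\sigma(\Omega)$.

The nozzle problem goes back to Bers \cite{Bers}. It was solved in the plane by Xie and Xin \cite{XX} and in all dimensions by Du, Xin and Yan \cite{DXY}. Gu and Wang \cite{GW} added a force. Ma and Xie \cite{MX} added an obstacle and found the far field rates in the absence of a force. For flows in exterior domains, see \cite{FK,Shiffman,FG,DO}.

Approximating a steady compressible flow by successive corrections of the incompressible one is the method of Janzen and Rayleigh (see \cite{Rayleigh}). Frankl and Keldysh \cite{FK} proved the existence of slow plane flows past a profile by successive approximation. Recently Ramadan and Walsh \cite{RW} justified the expansion for water waves by the implicit function theorem. For multidimensional nozzles and exterior domains, Li, Wang and Xiang \cite{LWX1,LWX2} proved the low Mach number limit by a variational method. Ma, Wang and Xie \cite{MWX} carried that method over to the present setting and studied the far field. Our purpose is to give a simpler proof of their theorems. All references to \cite{MWX} are to the arXiv version of March 2020.

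We begin with the limit problem
\begin{equation}\label{inc}
\Div\bar\bu=0,\quad \Div(\bar\bu\otimes\bar\bu)+\nabla\bar p=\nabla\phi,\quad
\bar\bu\cdot\bn|_{\partial\Omega}=0,\quad \int_{\Sigma_t}\bar u_3\,dx'=m_0 .
\end{equation}
Let $q_0=m_0/\pi$ and let $K$ be large. Two kinds of outlet are considered:
\begin{gather}
\Omega\cap\{x_3>K\}=B_1\times(K,\infty),\label{flat}\\
|f_1-1|+x_3|\partial_3f_1|\le Cx_3^{-a_1}\quad\text{for }x_3>K,\quad\text{where }a_1>0.\label{wall}
\end{gather}

\begin{theorem}\label{T1}
Assume \eqref{force}. For every $m_0>0$, problem \eqref{inc} has a solution $(\bar\bu,\bar p)\in C^\sigma(\Omega)$ in which $\bar\bu$ is a gradient and $\bar p=B(\bar\bu)$. For $x_3>K$ the following hold.

(i) Under \eqref{flat}, $|\bar\bu-q_0\be_3|\le Ce^{-dx_3}$ for some $d>0$.

(ii) Under \eqref{wall}, $|\bar\bu-q_0\be_3|\le Cx_3^{-a_1}$.
\end{theorem}

The main result is the low Mach number limit.

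\begin{theorem}\label{T2}
Assume \eqref{force} and let $m_0>0$. There is $\epsilon_c>0$ such that, for $0<\epsilon<\epsilon_c$, problem \eqref{euler}, \eqref{bernoulli}, \eqref{bc} has a solution $(\rho^\epsilon,\bu^\epsilon,p^\epsilon)\in C^\sigma(\Omega)$ with $M<1$. It is the only solution with bounded velocity and $M<1$. Moreover,
\begin{equation}\label{limit}
\|\rho^\epsilon-1\|_\sigma+\|\bu^\epsilon-\bar\bu\|_\sigma+\|p^\epsilon-\bar p\|_\sigma\le C\epsilon^2,\qquad M\le C\epsilon .
\end{equation}
The constants $\epsilon_c$ and $C$ depend only on $\Omega$, $\tilde p$, $m_0$, $\sigma$ and a bound for $\|\phi\|_\sigma$.
\end{theorem}

There are two reference flows for the far field. If $\phi$ is also given on $\cC$ and satisfies \eqref{force} there, let $\bu_*$ be the flow in $\cC$ provided by Theorem \ref{T2}, whose proof allows $\Omega'=\emptyset$. If $\phi$ tends downstream to a function $\bar\phi(x')$, let $\bar q\be_3$ be the subsonic uniform flow determined by
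\begin{equation}\label{qbar}
\int_{B_1}H\big(\epsilon^2(\bar\phi-\bar q^2/2)\big)\,\bar q\,dx'=m_0 .
\end{equation}
For small $\epsilon$ such a root $\bar q\in(0,2q_0)$ exists by the intermediate value theorem. Let $\hat\epsilon_c>0$ be a threshold below which these flows exist and are uniformly subsonic.

\begin{theorem}\label{T3}
Assume \eqref{force} and let $0<\epsilon<\min\{\epsilon_c,\hat\epsilon_c\}$. For $x_3>K$ the following hold.

(i) Under \eqref{flat}, $|\bu^\epsilon-\bu_*|\le Ce^{-dx_3}$ for some $d>0$.

(ii) Assume \eqref{wall}, and let $a_2>0$ be such that
\begin{equation}\label{angular}
|\partial_\tau f_1|\le Cx_3^{-a_2}\quad\text{for large }x_3 .
\end{equation}
Then $|\bu^\epsilon-\bu_*|\le C_ax_3^{-a}$ in $\Omega\cap\cC$ for every $a<\min\{\sigma a_1,a_2\}$.

(iii) Assume \eqref{wall} and, for some $b_1>0$,
\begin{equation}\label{forcerate}
|\phi-\bar\phi|+x_3|\partial_3\phi|\le Cx_3^{-b_1}\quad\text{for }x_3>K .
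\end{equation}
Then $|\bu^\epsilon-\bar q\be_3|\le Cx_3^{-b}$ with $b=\min\{a_1,b_1\}$.
\end{theorem}

\begin{remark}
Theorems \ref{T1}, \ref{T2} and \ref{T3}(i),(iii) contain the corresponding statements of \cite{MWX}. There one assumes $\nabla\phi\in L^q(\Omega)$ globally, and \eqref{wall} and \eqref{forcerate} also involve second derivatives. The proof of Theorem \ref{T3} does not use the smallness of $\epsilon$. It applies whenever the two flows being compared are of class $C^\sigma$ and uniformly subsonic in the sense of Section \ref{S3}.
\end{remark}

\begin{remark}\label{R2}
In \cite{MWX}, part (ii) is stated for $a_1>1$ with the exponent $a_1-1$, assuming only \eqref{force} and the decay of $f_1-1$ and of its $x_3$-derivatives. The proof given there uses two more facts. One is $|\bn-\be_r|\le Cx_3^{-a_1}$ (Section 5.3 there), which is \eqref{angular} with $a_2=a_1$. The other is a Lipschitz bound on the coefficients (Section 5.4 there), which corresponds to $\nabla\phi\in L^\infty$. Under these hypotheses we may take any $q>3a_1$, and (ii) gives an exponent larger than $a_1-1$.

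Without them, \eqref{angular} still holds with $a_2=a_1(1+\alpha)/(2+\alpha)$; see Section \ref{S53}. So (ii) gives the statement of \cite{MWX} as printed when $a_1<\min\{q/3,2+\alpha\}$. When $a_1>\min\{q/3,2+\alpha\}$, that statement is false, as Section \ref{S54} shows. We do not decide the case of equality.
\end{remark}

The idea of the proof is to write the mass equation, the slip condition and the flux condition as a single weak identity. This identity says that $\rho\bu-\bar\bu$ is annihilated by the Helmholtz projection $P$ onto gradients, so the whole problem becomes
\begin{equation}\label{fixed}
\bu=\bar\bu+P\big[(1-\rho)\bu\big].
\end{equation}
Since $1-\rho=O(\epsilon^2)$, the right side is a contraction once $P$ is known to be bounded on $C^\sigma(\Omega)$. This bound, uniqueness and all the rates come from one energy estimate, Lemma \ref{energy}, combined with the local Schauder estimate for linear equations.

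The individual devices are known. Lemma \ref{energy} is a Saint-Venant type estimate \cite{LS,OY}, proved by hole filling \cite{Widman}, and is close to the local average estimate of \cite{DXY}. Flux carriers are standard for viscous flows in pipes \cite{LS}. Comparing a solution with a pair made of a gradient and a solenoidal field is the idea of Prager and Synge \cite{PS}. Schauder estimates were used for far field rates in exterior and conical domains in \cite{MW}.

Section \ref{S2} treats the linear problem. The flows are constructed in Section \ref{S3}, the limit is taken in Section \ref{S4}, and the rates are derived in Section \ref{S5}.

\section{The linear problem and the Helmholtz projection}\label{S2}

Let $D=\Omega\cap\{T_1<x_3<T_2\}$, where $-\infty\le T_1<T_2\le\infty$. We say that a vector field $V$ \emph{carries the flux $m$} in $D$ if
\begin{equation}\label{flux}
\int_DV\cdot\nabla\psi\,dx=m(\psi_+-\psi_-)
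\end{equation}
for every $\psi$ that is $H^1$ on bounded parts of $D$ and equals constants $\psi_-$ and $\psi_+$ near the lower and upper ends of $D$. Every such $\psi$ is the sum of one with $\psi_\pm=0$ and one that depends only on $x_3$. Hence \eqref{flux} is the weak form of the three conditions
\[
\Div V=0,\qquad V\cdot\bn|_{\partial\Omega}=0,\qquad \int_{\Sigma_t}V_3\,dx'=m .
\]

Fix $\ell\ge1$ with $\Omega'\subset\{|x_3|<\ell/2\}$. For integers $k$ and $n\ge0$ put
\[
D_n=D_n(k)=\Omega\cap\{|x_3-k\ell|<(n+\tfrac12)\ell\}.
\]
The block $D_0(0)$ is a bounded connected Lipschitz domain. By \eqref{map}, the other blocks $D_0(k)$ are uniformly bi-Lipschitz images of $B_1\times(0,\ell)$. So the Poincar\'e inequality holds on $D_0(k)$, and likewise on $D_2(k)$, with a constant independent of $k$. In this section $A$ is a measurable symmetric matrix field with $\lambda I\le A\le\Lambda I$, where $\lambda>0$.

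\begin{lemma}\label{energy}
Let $N\ge2$ and $z\in H^1(D_N)$, and suppose that $A\nabla z-F$ carries the flux $0$ in $D_N$. Then
\[
\|\nabla z\|_{L^2(D_2)}\le C\big(\|F\|_{L^\infty(D_N)}+\theta^N\|\nabla z\|_{L^2(D_N)}\big),
\]
where $C$ and $\theta\in(0,1)$ depend only on $\Omega,\lambda,\Lambda$. In particular, if $\nabla z$ is bounded on $\Omega$ and $A\nabla z$ carries the flux $0$ in $\Omega$, then $\nabla z=0$.
\end{lemma}

\begin{proof}
Let $E_n=\int_{D_n}|\nabla z|^2$ and $2\le n<N$. The set $D_{n+1}\setminus D_n$ consists of two blocks. Let $c_-$ and $c_+$ be the means of $z$ over the lower and the upper one. Choose a cut-off $\eta(x_3)$ that equals $1$ on $D_n$, vanishes near and beyond the ends of $D_{n+1}$, and has $|\eta'|\le2$. Put
\[
\psi=c_\pm+\eta\,(z-c_\pm)\quad\text{for }\pm(x_3-k\ell)\ge0 .
\]
Then $\psi=z$ in $D_n$, and $\int_{D_{n+1}\setminus D_n}|\nabla\psi|^2\le C(E_{n+1}-E_n)$ by the Poincar\'e inequality. Using $\psi$ in \eqref{flux} gives
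\[
\lambda E_n\le C(E_{n+1}-E_n)+C\sqrt n\,\|F\|_\infty E_{n+1}^{1/2}.
\]
The last term is at most $\frac\lambda2E_{n+1}+Cn\|F\|_\infty^2$. Therefore $E_n\le C_0(E_{n+1}-E_n)+C_0n\|F\|_\infty^2$, and so
\[
E_n\le\theta^2E_{n+1}+n\|F\|_\infty^2,\qquad \theta^2=\frac{C_0}{1+C_0}.
\]
Iterating from $n=2$ proves the estimate, because $\sum n\theta^{2n}<\infty$. For the last assertion, note that $E_N\le CN$ and let $N\to\infty$.
\end{proof}

We quote the classical Schauder estimate for the linear conormal problem; see \cite[Chapter 5]{Lieberman} or \cite[Chapter 3]{Troianiello}.

\begin{lemma}\label{schauder}
Let $0<\beta<1$, $A\in C^\beta(D_2)$ and $\Gamma=\partial\Omega\cap\overline{D_2}$. Suppose that $z\in H^1(D_2)$ satisfies
\[
\int_{D_2}A\nabla z\cdot\nabla\psi\,dx=\int_{D_2}(F\cdot\nabla\psi+g\psi)\,dx+\int_\Gamma g_0\psi\,dS
\]
for all $\psi\in H^1(D_2)$ that vanish near the two ends. Then
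\[
\|\nabla z\|_{\beta;D_1}\le C\big(\|\nabla z\|_{L^2(D_2)}+\|F\|_{\beta;D_2}+\|g\|_{L^\infty(D_2)}+\|g_0\|_{\beta;\Gamma}\big),
\]
where $C$ depends only on $\Omega,\beta,\lambda$ and a bound for $\|A\|_{\beta;D_2}$.
\end{lemma}

The usual term $\|z\|_{L^2}$ has been removed by subtracting the mean of $z$. The constant is independent of $k$ because $\partial\Omega$ is uniformly $C^2$.

\begin{lemma}\label{projection}
For every $F\in C^\sigma(\Omega;\R^3)$ there is exactly one bounded gradient $PF$ such that $PF-F$ carries the flux $0$ in $\Omega$. The map $P$ is linear, and $\|PF\|_\sigma\le C\|F\|_\sigma$.
\end{lemma}

\begin{proof}
Uniqueness, and with it linearity, follows from Lemma \ref{energy}. The square integrable gradients form a closed subspace of $L^2(\Omega;\R^3)$, which contains $\nabla\psi$ for every $\psi$ in \eqref{flux}. Let $\nabla z_L$ be the orthogonal projection of $F_L=F\mathbf 1_{\{|x_3|<L\}}$ onto this subspace. Then $\nabla z_L-F_L$ carries the flux $0$. Lemma \ref{energy} with $N\to\infty$ gives
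\[
\|\nabla z_L\|_{L^2(D_2(k))}\le C\|F\|_\infty\quad\text{for all $k$ and $L$}.
\]
Along a sequence $L\to\infty$, the fields $\nabla z_L$ converge weakly in $L^2$ on bounded sets to a gradient $\nabla z$. It obeys the same bound, and $\nabla z-F$ carries the flux $0$. By Lemma \ref{schauder}, $\|\nabla z\|_{\sigma;D_1(k)}\le C\|F\|_\sigma$ for all $k$.
\end{proof}

\section{Existence and uniqueness of the flows}\label{S3}

\subsection{The incompressible flow}
Choose $r_0<1$ with $\cR(\Omega')\subset\{|y'|<r_0\}$. Take $\omega\in C_c^\infty(\{r_0<|y'|<1\})$ with $\int\omega=\pm m_0$, the sign being that of $\det D\cR$. The field
\[
V_0=\omega(\cR_1,\cR_2)\,\nabla\cR_1\times\nabla\cR_2
\]
is bounded, Lipschitz and divergence free, and it vanishes near $\partial\Omega$. By the change of variables $y'=(\cR_1,\cR_2)$, its third component has integral $m_0$ over each $\Sigma_t$. Hence
\[
\bar\bu=PV_0\in C^\sigma(\Omega)
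\]
is a gradient that carries the flux $m_0$. It is harmonic, and so smooth in $\Omega$. Thus $\Div(\bar\bu\otimes\bar\bu)=\nabla|\bar\bu|^2/2$, and \eqref{inc} holds with $\bar p=B(\bar\bu)$. This is the existence part of Theorem \ref{T1}.

\subsection{The compressible flow}
Let $X$ be the closed unit ball about $\bar\bu$ in $C^\sigma(\Omega;\R^3)$. Since $C^\sigma$ is a Banach algebra, $B:X\to C^\sigma$ is bounded and Lipschitz. Let $G_1,G_2$ lie in a fixed ball of $C^\sigma$ and let $\epsilon$ be small. We have
\[
H(\epsilon^2G_1)-H(\epsilon^2G_2)=\epsilon^2(G_1-G_2)\int_0^1H'\big(\epsilon^2(tG_1+(1-t)G_2)\big)\,dt ,
\]
and $H'$ is Lipschitz near $0$. Hence
\begin{equation}\label{Hest}
\|H(\epsilon^2G_1)-H(\epsilon^2G_2)\|_\sigma\le C\epsilon^2\|G_1-G_2\|_\sigma,\qquad \|H(\epsilon^2G_1)-1\|_\sigma\le C\epsilon^2 .
\end{equation}
By Lemma \ref{projection}, the map $T\bu=\bar\bu+P\big[\big(1-H(\epsilon^2B(\bu))\big)\bu\big]$ therefore satisfies
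\begin{equation}\label{contraction}
\|T\bu-\bar\bu\|_\sigma\le C\epsilon^2,\qquad \|T\bu-T\bv\|_\sigma\le C\epsilon^2\|\bu-\bv\|_\sigma\qquad(\bu,\bv\in X).
\end{equation}
For $C\epsilon^2\le1/2$ it has a fixed point $\bu^\epsilon\in X$, which is a gradient. Define $\rho^\epsilon$ by \eqref{bernoulli} and $p^\epsilon$ by the pressure law. With $F=(1-\rho^\epsilon)\bu^\epsilon$ we have
\[
\rho^\epsilon\bu^\epsilon=\bar\bu+(PF-F),
\]
so $\rho^\epsilon\bu^\epsilon$ carries the flux $m_0$. This gives the mass equation and \eqref{bc}.

\subsection{Uniqueness and the momentum equation}
Write
\[
J(x,\xi)=H\big(\epsilon^2(\phi(x)-|\xi|^2/2)\big)\,\xi .
\]
Let $\cU$ be the open set of pairs $(\xi,s)\in\R^3\times\R$ for which the density $\rho=H(\epsilon^2(s-|\xi|^2/2))$ and the stagnation density $H(\epsilon^2s)$ are defined and $\epsilon^2|\xi|^2<\tilde p'(\rho)$. A field $\bv$ is \emph{subsonic} if $(\bv,\phi)$ takes values in $\cU$, and \emph{uniformly subsonic} if it takes values in a compact subset of $\cU$.

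We choose $\epsilon_c$ so small that, for $\epsilon<\epsilon_c$, the construction above applies and $\cU$ contains the compact convex set
\begin{equation}\label{box}
\{|\xi|\le\|\bar\bu\|_\infty+1,\ |s|\le\|\phi\|_\infty\}.
\end{equation}
Then ``subsonic'' just means $M<1$, and $\bu^\epsilon$ is uniformly subsonic.

\begin{lemma}\label{linearize}
Let $\bu$ be uniformly subsonic, and let $\bv$ be bounded and subsonic. Then
\[
J(x,\bu)-J(x,\bv)=A(\bu-\bv),\qquad A=\int_0^1D_\xi J\big(x,\bu+t(\bv-\bu)\big)\,dt,
\]
and $\lambda I\le A\le\Lambda I$ for some constants $\lambda,\Lambda>0$. If both fields are uniformly subsonic and of class $C^\sigma$, then $A\in C^\sigma$.
\end{lemma}

\begin{proof}
The inequality defining $\cU$ reads $2\epsilon^2s<\tilde p'(\rho)+2h(\rho)$. By \eqref{pressure} its right side is nondecreasing in $\rho$, and $\rho$ decreases as $|\xi|$ grows. So a point stays in $\cU$ when $|\xi|$ is decreased, and the segment from $\bu$ to $\bv$ is subsonic. Along it the matrix
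\[
D_\xi J=\rho\Big(I-\frac{\epsilon^2\,\xi\otimes\xi}{\tilde p'(\rho)}\Big)
\]
has eigenvalues $\rho,\rho,\rho(1-M^2)$. They are positive and at most $\sup H(\epsilon^2\phi)$. Since $\bv-\bu$ is bounded, there is $t_0>0$ such that the parts $0\le t\le t_0$ of all the segments lie in one compact subset of $\cU$. This gives $\lambda$. If $\bv$ is also uniformly subsonic, the whole segments lie in a compact subset of $\cU$, on which $D_\xi J$ is a Lipschitz function of $(\xi,s)$.
\end{proof}

Let $\bv$ be the velocity of another solution, bounded and with $M<1$. Then $A(\bu^\epsilon-\bv)$ carries the flux $0$, so $\bv=\bu^\epsilon$ by Lemma \ref{energy}.

To check the momentum equation, write $\bu=\bu^\epsilon=\nabla\varphi$ and put $z=\varphi(\cdot+y)-\varphi$ for small $y\in\R^3$. In any ball compactly contained in $\Omega$,
\[
\Div(A\nabla z+G)=0,\qquad |G|\le C|\phi(\cdot+y)-\phi|,
\]
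where $A$ is formed from $\bu$ and $\bu(\cdot+y)$. By \eqref{box}, $A$ is elliptic uniformly in $y$. Both $z$ and $G$ are $O(|y|)$ in $L^2_{\rm loc}$, and by Caccioppoli's inequality so is $\nabla z$. Hence $\bu\in H^1_{\rm loc}$. The chain rule, the mass equation and \eqref{bernoulli} now give
\[
\Div(\rho\bu\otimes\bu)=\rho\nabla\tfrac12|\bu|^2,\qquad \nabla p=\rho\nabla B(\bu),
\]
and the sum of these terms is $\rho\nabla\phi$.

\section{The low Mach number limit}\label{S4}

The bounds for $\bu^\epsilon$ and $\rho^\epsilon$ in \eqref{limit} are contained in \eqref{contraction} and \eqref{Hest}, and they imply $M\le C\epsilon$. Since $(\tilde p\circ H)'=H$, the pressure is
\[
p^\epsilon=B(\bu^\epsilon)\int_0^1H\big(t\epsilon^2B(\bu^\epsilon)\big)\,dt .
\]
In $C^\sigma$, the integral is $1+O(\epsilon^2)$ by \eqref{Hest}, and $B(\bu^\epsilon)=\bar p+O(\epsilon^2)$. Theorem \ref{T2} is proved.

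\section{Convergence rates in the far field}\label{S5}

We treat Theorems \ref{T1} and \ref{T3} together by allowing $\epsilon=0$. In that case $J(x,\xi)=\xi$, $\bu^0=\bar\bu$ and $\bu_*=\bar q\be_3=q_0\be_3$, and the force plays no role. All the velocities are bounded, so only large $x_3$ need be considered.

Suppose that far downstream we have a uniformly subsonic gradient $\bv\in C^\sigma$ and a bounded field $V$ that carries the flux $m_0$. Put
\[
\nabla z=\bu^\epsilon-\bv,\qquad F=V-J(x,\bv).
\]
With $A\in C^\sigma$ from Lemma \ref{linearize}, the field $A\nabla z-F=J(x,\bu^\epsilon)-V$ carries the flux $0$. Let $t=k\ell$ be large and apply Lemma \ref{energy} with $N=\lfloor k/2\rfloor$. Since $\nabla z$ is bounded, we obtain, for some $d>0$,
\begin{equation}\label{compare}
\|\nabla z\|_{L^2(D_2(k))}\le C\big(\|F\|_{L^\infty(\Omega\cap\{x_3>t/3\})}+e^{-dt}\big).
\end{equation}
It remains to choose $\bv$ and $V$ in each case.

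\subsection{A flat outlet}\label{S51}
Take $\bv=\bu_*$ and $V=J(x,\bu_*)$. Then $F=0$, so \eqref{compare} and Lemma \ref{schauder} give $|\nabla z|\le Ce^{-dt}$ on $D_1(k)$. This proves part (i) of Theorems \ref{T1} and \ref{T3}.

\subsection{Algebraic decay of the wall and of the force}\label{S52}
Take $\bv=\bar q\be_3$. It is uniformly subsonic far downstream, because $\phi(x)$ is within $o(1)$ of the set $\bar\phi(B_1)$ as $x_3\to\infty$. We have
\[
J(x,\bv)=w\be_3,\qquad w=H\big(\epsilon^2(\phi-\bar q^2/2)\big)\bar q,\qquad |\partial_3w|\le Cx_3^{-b_1-1}.
\]
If $\epsilon=0$, then $w$ is constant and we set $b_1=a_1$.

We build $V$ from a stream function in each half-plane $\tau=\text{const}$. Let
\[
\mu(\tau,x_3)=\int_0^{f_1}w(s,\tau,x_3)\,s\,ds .
\]
By \eqref{wall}, $|\partial_3\mu|\le Cx_3^{-b-1}$. So $\mu$ has a limit $\mu_\infty(\tau)$, and $|\mu-\mu_\infty|\le Cx_3^{-b}$. Dominated convergence and \eqref{qbar} give $\int_0^{2\pi}\mu_\infty\,d\tau=m_0$. Define
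\[
S=\int_0^rw(s,\tau,x_3)\,s\,ds+(\mu_\infty-\mu)\frac{r^2}{f_1^2},\qquad
V=\frac{\partial_rS\,\be_3-\partial_3S\,\be_r}{r}.
\]
Then $r^{-1}\partial_rS=w+O(x_3^{-b})$ and $\partial_3S=O(r^2x_3^{-b-1})$, so $|F|\le Cx_3^{-b}$. Also $S=0$ on the axis and $S=\mu_\infty(\tau)$ on the wall. Green's formula in the variables $(r,x_3)$ therefore gives
\[
\int V\cdot\nabla\psi\,dx=\int_0^{2\pi}\!\!\iint(\partial_rS\,\partial_3\psi-\partial_3S\,\partial_r\psi)\,dr\,dx_3\,d\tau=m_0(\psi_+-\psi_-)
\]
for smooth $\psi$ in \eqref{flux}, and by density for all of them. So \eqref{compare} applies, and $\|\nabla z\|_{L^2(D_2(k))}\le Ct^{-b}$.

For the pointwise bound, we use $A\nabla z=J(x,\bu^\epsilon)-w\be_3$ and integrate by parts. The equation in Lemma \ref{schauder} then holds with no term $F$ and with
\[
g=\partial_3w,\qquad g_0=-wn_3 .
\]
The vector $\be_3+\partial_3f_1\,\be_r$ is tangent to the wall, so $|n_3|\le|\partial_3f_1|$ and $|g_0|\le Ct^{-a_1-1}$ on $\Gamma$. Moreover $g_0$ is bounded in $C^\sigma$. The elementary inequality
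\begin{equation}\label{interp}
\|f\|_\beta\le3\|f\|_\infty^{1-\beta/\sigma}\|f\|_\sigma^{\beta/\sigma}\qquad(0<\beta<\sigma),
\end{equation}
valid on any set, gives $\|g_0\|_{\beta;\Gamma}\le Ct^{-a_1}$ for $\beta=\sigma/(a_1+1)$. Lemma \ref{schauder} now yields $|\nabla z|\le Ct^{-b}$ on $D_1(k)$. This proves Theorems \ref{T1}(ii) and \ref{T3}(iii).

\subsection{Algebraic decay of the wall alone}\label{S53}
We first note that $f_1$ is bounded in $C^{2,\alpha}$ far downstream. By \eqref{map}, every unit tangent vector of the wall is the initial velocity of a curve in the wall with uniformly bounded acceleration. Along a fixed length of this curve $r=1+o(1)$ as $x_3\to\infty$, so the radial component of the vector is $o(1)$. Thus $\be_r$ is uniformly transversal to the wall, and the implicit function theorem for $\cR_1^2+\cR_2^2=1$ gives the bound. Interpolating with $|f_1-1|\le Cx_3^{-a_1}$ gives the value of $a_2$ stated in Remark \ref{R2}.

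Let $\gamma=\min\{\sigma a_1,a_2\}$. Choose a smooth $\zeta(r)$ equal to $0$ for $r\le1/4$ and to $1$ for $r\ge1/2$. Far downstream, the map
\[
\Phi(x)=\Big(\big(1+\zeta(r)(f_1^{-1}-1)\big)x',\,x_3\Big)
\]
is a diffeomorphism from $\Omega$ onto $\cC$ with bounded first and second derivatives, and
\begin{equation}\label{Phi}
|D\Phi-I|+|\Phi(x)-x|^\sigma\le Cx_3^{-\gamma}.
\end{equation}
The points $x$ and $\Phi(x)$ lie on one ray from the axis, so they are both in $\Omega$ or both in $\cC$. Hence $|\phi(\Phi(x))-\phi(x)|\le Cx_3^{-\gamma}$ as well. Let $\rho_*$ be the density of the flow $\bu_*$, and take
\[
\bv=D\Phi^{T}\,(\bu_*\circ\Phi),\qquad V=(\det D\Phi)\,D\Phi^{-1}\big((\rho_*\bu_*)\circ\Phi\big).
\]
By the chain rule $\bv$ is a gradient, and a change of variables in \eqref{flux} shows that $V$ carries the flux $m_0$. By the bounds just noted, $\bv$ is uniformly subsonic far downstream and $|F|\le Cx_3^{-\gamma}$. Since $F$ is bounded in $C^\sigma$, \eqref{interp} gives $\|F\|_{\beta;D_2(k)}\le Ct^{-\gamma(1-\beta/\sigma)}$.

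Given $a<\gamma$, choose $\beta>0$ so small that this exponent is at least $a$. Then \eqref{compare} and Lemma \ref{schauder} give $|\bu^\epsilon-\bv|\le Cx_3^{-a}$. Finally, $|\bv-\bu_*|\le Cx_3^{-\gamma}$ in $\Omega\cap\cC$ by \eqref{Phi}. This proves (ii), and with it all of Theorem \ref{T3}.

\subsection{The restrictions in part (ii) are needed}\label{S54}
This subsection justifies the negative claim in Remark \ref{R2}. It is not used in the proofs above. We prescribe $\bu_*$ and read off the force from Bernoulli's law.

Let $Z(y)$ be smooth, odd in $y_3$, and compactly supported in an open ball $\mathcal B$ centered at $0$. For small $\eta$, put $U=q_0\be_3+\eta\nabla Z$. Solve $\Div(\varrho U)=0$ along streamlines, with $\varrho=1$ upstream of $\mathcal B$. The streamlines are symmetric about $y_3=0$, and
\[
\frac{d\log\varrho}{dy_3}=-\frac{\eta\Delta Z}{q_0+\eta\partial_3Z}
\]
is odd along each of them. So $\varrho$ is even in $y_3$, and $\varrho=1$ outside $\mathcal B$. Thus $(\varrho,U)$ is a flow for the force potential $|U|^2/2+\epsilon^{-2}h(\varrho)$. This potential differs from $q_0^2/2$ by a function supported in $\mathcal B$ with $C^1$ norm at most $C_\epsilon\eta$.

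For $k\ge k_0$, place a copy of this flow with amplitude $\eta_k$ at a point $x^k$ of height $t_k=2^k$, using the variable $y=(x-x^k)/\delta_k$. Elsewhere keep the uniform flow. The resulting force satisfies
\begin{equation}\label{sum}
\int|\nabla\phi|^q\,dx\le C_\epsilon\sum_{k\ge k_0}\eta_k^q\delta_k^{3-q}.
\end{equation}
In both examples below the series converges and the flow is tangent to $\partial\cC$. For small $\epsilon$ and large $k_0$ the flow is therefore $\bu_*$, by uniqueness. On $\partial\Omega\cap\overline\cC$ the slip condition gives $|\bu^\epsilon-\bu_*|\ge|\bu_*\cdot\bn|$.

\smallskip
\emph{An axisymmetric wall with $a_1>q/3$.} Let $f_1=1-x_3^{-a_1}$ downstream, and fix $s$ with $\sigma<s<1-1/a_1$. Let $\mathcal B$ be the unit ball, let $\partial_1Z(0,0,\frac12)\ne0$, and take
\[
\delta_k=t_k^{-a_1},\qquad \eta_k=\delta_k^s,\qquad x^k=(1-\delta_k,0,t_k).
\]
At the wall point with $\tau=0$ and $x_3=t_k+\delta_k/2$, we have $y=(o(1),0,\frac12)$ and $\bn=\be_1+O(t_k^{-a_1-1})$. So $|\bu_*\cdot\bn|\ge c\,t_k^{-sa_1}$, which is not $O(t_k^{1-a_1})$.

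\smallskip
\emph{A Lipschitz force with $a_1>2+\alpha$.} Let $\mathcal B$ have radius $2$, let $\partial_rZ=0$ on $r=1$, and let $\partial_2Z(1,0,\frac12)\neq0$. Take $\delta_k=1$, $\eta_k=1/k$ and $x^k=(0,0,t_k)$. Downstream let
\[
f_1=1+\sum_kt_k^{-a_1}\chi(x_3/t_k)\sin(N_k\tau),\qquad N_k=\lfloor t_k^{a_1/(2+\alpha)}\rfloor,
\]
where $\chi\in C_c^\infty(\frac34,\frac32)$ equals $1$ near $1$. Then $f_1$ is bounded in $C^{2,\alpha}$, and $|x_3^j\partial_3^j(f_1-1)|\le Cx_3^{-a_1}$ for $j=0,1,2$. At the wall point $(1,0,t_k+\frac12)$ we have $|\bu_*\cdot\bn|\ge c\,k^{-1}N_kt_k^{-a_1}$, which again is not $O(t_k^{1-a_1})$.

\smallskip
One force can serve a whole sequence $\epsilon_j\to0$, so lowering $\epsilon_c$ does not help. Assign to the $\epsilon_j$ disjoint infinite sets of indices $k$, so sparse that the total of the sums \eqref{sum} is small. If $k$ is assigned to $\epsilon_j$, the $k$th copy is an exact flow for $\epsilon_j$ in $\cC\cap\{|x_3-t_k|<t_k/4\}$. By the argument of Section \ref{S51}, it differs from $\bu_*$ by $O(e^{-ct_k})$ near $x^k$, and the lower bounds persist.

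\end{document}
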